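# Poincaré recurrences of all orders in systems with leaks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first recurrence time to a region and the survival probability of the system with that region opened as a leak decay at the same rate $\gamma$. Altmann and Tél argued that the $m$-th recurrence time also decays at rate $\gamma$, for every $m$. We examine this law for area-preserving maps. For a generic map with a hyperbolic saddle, either the law holds at all orders, or the rate of order $m$ is comparable to $1/m$. The first case is generic if the saddle has dimension less than one. Both behaviors appear in the standard map with a leak covering the critical lines. For each fixed $m$ and every large kick, the law is exact for all but countably many leak widths. For a residual set of kicks, it fails at all large $m$.

## I. INTRODUCTION

A leak turns a closed chaotic system into a transiently chaotic one [1]. Altmann and Tél [2] showed that the Poincaré recurrences to a region $I$ are the escapes through the leak $I$ of one particular ensemble. The two problems therefore share one decay rate,

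$$\gamma_r=\gamma_e=\gamma=-\ln\bigl(1-\mu_c(I)\bigr),\tag{1}$$

where $\mu_c$ is the conditionally invariant measure. They also considered the rate $\gamma_m$ of the $m$-th recurrence time. From simulations with $m\le4$ and a geometric argument they concluded that

$$\gamma_m=\gamma\quad\text{for all }m.\tag{2}$$

Equation (2) concerns any leak that may fail to absorb at the first visit, such as the boundary of an optical cavity [3].

Rigorous work on escape rates has concentrated on $m=1$, mostly for systems with a spectral gap [4–6]. For higher recurrences there are the binomial approximation [7] and Poisson laws for shrinking regions [8], which do not describe the far tail for a fixed leak. We know of no proof or disproof of (2) when the closed system is nonhyperbolic.

The rate $\gamma$ is insensitive to the dynamics inside the leak, but $\gamma_m$ is not. We find that (2) is governed by the tangencies that the leak hides. Table I lists the results.

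| System | Rate of order $m$ | Source |
|---|---|---|
| Any measure-preserving map | $\gamma/m\le\gamma_m\le\gamma$ | Eq. (4) |
| Hyperbolic saddle, no tangency | $\gamma_m=\gamma$ | Theorem 1 |
| Hyperbolic saddle, generic map | $\gamma_m=\gamma$ for all $m$, or $\gamma_m\asymp1/m$ | Theorem 2 |
| Saddle of dimension $<1$, generic map | $\gamma_m=\gamma$ for all $m$ | Theorem 3 |
| Standard map, fixed $m$, every large kick $k$ | $\gamma_m=\gamma$ for typical widths | Theorem 4(i) |
| Standard map, residual set of $k$ | $\gamma_m\le28\ln(40k)/m$ | Theorem 4(ii) |

*Table I. Decay rate of the $m$-th recurrence time. The sign $\asymp$ means equality up to constant factors.*

For the standard map, the closest earlier results are the elliptic islands of Duarte [9] and De Simoi [10], which we adapt to a leak of fixed width, and the finite-time mixing estimates of Blumenthal [11]. Theorem 4(i) needs estimates at arbitrarily long times. We obtain them by bounding the complex degree of an orbit in terms of its number of visits.

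Section II collects general relations. Section III treats maps with a hyperbolic saddle, Sec. IV treats the standard map, and Sec. V concludes.

## II. RECURRENCE AND ESCAPE OF ORDER $m$

### A. General relations

Let $f$ preserve a probability measure $\mu$, and suppose that almost every orbit meets $I$. A *visit* is a time $i$ with $f^ix\in I$. Let $N_n(x)$ count the visits with $0\le i<n$, and put

$$S_m(n)=\mu(N_n<m),\qquad P_m(n)=\frac{\mu\{x\in I:N_n(fx)<m\}}{\mu(I)}.$$

Thus $S_m$ is the survival probability for a leak that absorbs at the $m$-th visit, and $P_m$ is the tail of the $m$-th recurrence time. Define

$$\gamma_m=-\limsup_{n\to\infty}\frac1n\ln S_m(n),\qquad\gamma=\gamma_1 .\tag{3}$$

An orbit with fewer than $m$ visits has none in one of $m$ consecutive time blocks. Hence $S_1(n)\le S_m(n)\le mS_1(\lfloor n/m\rfloor)$, and

$$\gamma/m\le\gamma_m\le\gamma .\tag{4}$$

Invariance of $\mu$ gives $S_m(n)-S_m(n+1)=\mu(I)[P_m(n)-P_{m-1}(n)]$, with $P_0=0$. Summing over the order, or over time, yields

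$$\mu(I)P_m(n)\le mS_m(n),\qquad S_m(n)\le\mu(I)\sum_{l\ge n}P_m(l).$$

So $P_m$ has the rate (3) as well. Recurrence and escape are equivalent at each order, and we work with $S_m$.

### B. Elliptic orbits that cross the leak

From now on $f$ is a smooth map of a closed connected surface that preserves orientation and the normalized area $\mu$. The leak $I$ is open. Choose $L\ge2$ so that, in a fixed atlas, $\|Df^n\|\le L^n$ and $\|D^2f^n\|\le L^{3n}$.

**Lemma 1.** *Suppose that for some $j\ge1$ and $\varepsilon>0$ there are elliptic periodic orbits of arbitrarily large period, each with at most $j$ points within distance $\varepsilon$ of $I$. Then $\gamma_m\le28j\ln L/m$ for $m>j$.*

*Proof.* Put $\ell=\lfloor(m-1)/j\rfloor\ge m/(2j)$. Take such an orbit, of period $q$, and center a chart at one of its points. There the return map is $u\mapsto Au+e(u)$, with $|e(u)|\le L^{3q}|u|^2$.

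Since $|\operatorname{tr}A|<2$, the Cayley–Hamilton theorem gives $\|A^i\|\le2\ell L^q$ for $i\le\ell$. If $|u_0|\le L^{-7q}$ and $q$ is large, induction shows that the first $\ell$ returns satisfy

$$|u_i|\le2\ell L^{-6q}+18\ell^4L^{-8q}\le3\ell L^{-6q}.$$

These points stay $\varepsilon$-close to the periodic orbit for $\ell q$ steps, so they make at most $\ell j<m$ visits. Thus $S_m(\ell q)\ge cL^{-14q}$, and $\gamma_m\le14\ln L/\ell$. ∎

## III. SYSTEMS WITH A HYPERBOLIC SADDLE

### A. Setting

Fix $I$, and use the $C^r$ topology with $3\le r\le\infty$. Let $\Lambda_j$ be the set of points whose full orbit makes at most $j$ visits. It is compact and invariant, and it depends upper semicontinuously on $f$. The chaotic saddle is $K=\Lambda_0$.

Let $\mathcal U$ be the open set of maps for which $K$ is nonempty, transitive, hyperbolic and disjoint from $\bar I$. For these maps $K$ is a basic set. Nothing is assumed about the dynamics in the leak.

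We use the following standard facts. The Bowen ball $B_n(x,\varepsilon)$ consists of the points that stay $\varepsilon$-close to the orbit of $x$ for $n$ steps. The first three facts hold for small $\varepsilon$ and for orbit segments in a region with uniformly hyperbolic cone fields, such as a neighborhood of a hyperbolic set [12,13].

- **(H1)** $\mu(B_n(x,\varepsilon))\asymp\|Df^n(x)\|^{-1}$.
- **(H2)** Up to constant factors, $\|Df^n\|$ is multiplicative along orbits and constant on Bowen balls.
- **(H3)** Near a hyperbolic set, pseudo-orbits are shadowed by orbits.
- **(H4)** If $E_n\subset K$ is a maximal $(n,\varepsilon)$-separated set, then $\sum_{y\in E_n}\|Df^n(y)\|^{-1}\asymp e^{-\gamma n}$, and $\gamma>0$ [12,14].
- **(H5)** A compact invariant set is hyperbolic if and only if no nonzero tangent vector over it has a bounded full orbit [15].

Every orbit in $\Lambda_j$ tends to $K$ in both time directions. A bounded vector over $\Lambda_j$ is therefore a *tangency* between the stable and unstable manifolds of $K$.

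### B. Transverse passage through the leak

**Theorem 1.** *Let $f\in\mathcal U$ and let $\Lambda_{m-1}$ be hyperbolic. Then*

$$ce^{-\gamma n}\le S_m(n)\le Cn^{m-1}e^{-\gamma n}.$$

*If in addition some orbit meets $\bar I$ exactly once, at a point of $I$, then $S_m(n)\asymp n^{m-1}e^{-\gamma n}$.*

*Proof.* Small Bowen balls around the points of $E_n$ are disjoint and avoid $I$. This gives the first lower bound.

By compactness there is an $N$ with two properties. A segment with fewer than $m$ visits lies close to $\Lambda_{m-1}$, apart from its first and last $N$ points. A segment with no visit lies, with the same exceptions, close enough to $K$ to be shadowed in $K$. By invariance of $\mu$, we may discard the first and last $N$ points of the whole segment.

Fix the visit times, which can be done in $O(n^{m-1})$ ways. They cut the segment into at most $m$ free stretches. Trim each stretch by $N$ at both ends, and label it by a point $y_i\in E_{n_i}$ that shadows it. Label each of the boundedly many remaining times by a point of a fixed $\varepsilon$-net.

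Points with equal labels lie in one Bowen ball. By (H1) and (H2), its area is at most $C\prod_i\|Df^{n_i}(y_i)\|^{-1}$. Summing with (H4) proves the upper bound.

For the last claim, cut from the given orbit a finite piece whose ends are very close to $K$. Choose $n_1,\dots,n_{m-1}\le n/m$ among the multiples of a large constant, and let $n_m=n-\sum_{i<m}n_i$. Join the segments starting at points $y_i\in E_{n_i}$ through $m-1$ copies of this piece. Transitivity supplies connections in $K$ of bounded length, and fixing these lengths costs only a constant factor in the sum over the $y_i$.

Shadowing produces orbits with $m-1$ visits. Small Bowen balls around them are disjoint, lie in $\{N_n<m\}$, and have total area at least $ce^{-\gamma n}$. There are $\asymp n^{m-1}$ choices of the $n_i$, and they give different visit times. ∎

This is the shape predicted by the binomial formula of Refs. [2,7], with $\mu(I)$ replaced by $\mu_c(I)$.

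### C. The generic dichotomy

**Theorem 2.** *For a residual set of $f\in\mathcal U$, one of the following holds.*

*(a) Every $\Lambda_j$ is hyperbolic, and $\gamma_m=\gamma$ for all $m$.*

*(b) Some $\Lambda_j$ contains a tangency, and $\gamma/m\le\gamma_m\le C/m$ for all $m$.*

*Proof.* The set $\mathcal H_j\subset\mathcal U$ on which $\Lambda_j$ is hyperbolic is open. Let $\mathcal N_j$ be the interior of its complement. A generic map lies in $\mathcal H_j\cup\mathcal N_j$ for every $j$. By Theorem 1 and Eq. (4), it suffices to verify the hypothesis of Lemma 1 generically in each $\mathcal N_j$.

We may work in a small open set of maps. Since $K\cap\bar I=\emptyset$, there are $\varepsilon$ and $N$ such that any point within $2\varepsilon$ of $I$ has a visit within $N$ steps, forward or backward. An orbit in $\Lambda_j$ thus has at most $j'=j(2N+1)$ such points.

Consider the maps having an elliptic orbit of period greater than $n$ with at most $j'$ points at distance $\le\varepsilon$ from $I$. They form an open set. We show that it is dense in $\mathcal N_j$, using Newhouse's idea of turning a tangency into an elliptic point [16].

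Let $x\in\Lambda_j$ be a tangency with direction $v$. Choose a small Darboux disc $B$ around $x$ whose closure avoids $K$ and the rest of the orbit of $x$. Follow the forward orbit of $x$ for a long time, connect inside $K$, and return to $x$ along its backward orbit.

Apply (H3) to the part of this pseudo-orbit that lies near $K$. We obtain $y_i\to x$ and $q_i\to\infty$ with $f^{q_i}y_i\to x$. The intermediate points avoid $B$, and at most $j'$ of the points $y_i,\dots,f^{q_i-1}y_i$ are within $\varepsilon$ of $I$.

The matrices $A_i=Df^{q_i}(y_i)$ have norms tending to infinity. Their most contracted directions tend to the stable direction at $x$. The images of their most expanded directions tend to the unstable direction at $x$. Both limits are spanned by $v$. Hence, with $\mathrm{Rot}_\theta$ the rotation by $\theta$,

$$\operatorname{tr}(\mathrm{Rot}_\theta A_i)=\|A_i\|\,[\pm\sin\theta+o(1)],$$

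and the trace vanishes at some $\theta_i\to0$.

Let $\phi_i$ be a Hamiltonian diffeomorphism supported in $B$ that equals, near $x$, the rigid motion with angle $\theta_i$ taking $f^{q_i}y_i$ to $y_i$. We can choose $\phi_i\to\mathrm{id}$ in $C^\infty$. For $\phi_i\circ f$, the point $y_i$ has period $q_i$ and trace zero. This proves density, and Baire's theorem completes the proof. ∎

Case (b) is not empty. Duarte [17] constructs area-preserving basic sets with persistent tangencies between compact pieces of their invariant manifolds. It suffices to take for $I$ the complement of a closed isolating neighborhood of such a set.

### D. Thin saddles

**Theorem 3.** *Case (a) holds for a generic $f\in\mathcal U$ with $\dim_HK<1$.*

*Proof.* We adapt the dimension count of Palis and Takens and use three facts from Ref. [18]. The dimension of $K$ is continuous in $f$. The box dimensions of $W^s_{\rm loc}(K)$ and $W^u_{\rm loc}(K)$ add up to $2+\dim_HK$. The tangent line fields of these two laminations are Lipschitz.

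Since $\mathcal H_0=\mathcal U$, it suffices to approximate each thin $f\in\mathcal H_{j-1}$ by maps in $\mathcal H_j$. Choose an open set $W\supset\Lambda_{j-1}$ in which no nearby map has a full orbit of tangency.

Each point $z$ of the compact set $\Lambda_j\setminus W$ makes exactly $j$ visits. Choose a disc $B$ around $z$ whose points visit $I$ at these same times, for all nearby maps. An orbit with at most $j$ visits then meets $B$ at most once, because a nonempty finite set of times is not invariant under a shift.

Finitely many closed half-size discs $B'$ cover $\Lambda_j\setminus W$. For nearby maps $g$, every orbit of tangency in $\Lambda_j(g)$ meets one of them. It remains to show that having no such tangency in a given $B'$ is an open and dense condition. It is open because the visit times are fixed, so the stable and unstable directions vary continuously.

For density, replace $g$ by $\phi\circ g$, where $\phi$ is supported in $B$ and is a small rigid motion near $B'$. A tangency at $b\in B'$ never returns to $B$. Hence, for a uniform $N$,

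$$b\in g^{-N}W^s_{\rm loc}(K),\qquad a=\phi^{-1}b\in g^NW^u_{\rm loc}(K).$$

The motion sends $a$ to $b$ and the unstable direction at $a$ to the stable direction at $b$. It is therefore a locally Lipschitz function of $(a,b)$. Such motions form a set of dimension at most $2+\dim_HK<3$. Rigid motions have three parameters, so almost every small motion removes all these tangencies. ∎

For a saddle with uniform expansion rate $\lambda$, the Kantz–Grassberger relation turns the hypothesis into $\gamma>\lambda/2$.

## IV. THE STANDARD MAP

### A. Result

Write the standard map on the torus as

$$x_{n+1}=F(x_n)-x_{n-1},\qquad F(x)=2x-k\sin2\pi x .$$

Let $d(x)$ be the distance from $x$ to $\frac14+\frac12\mathbb Z$. The leak is $I=\{d(x_n)<w\}$, which has area $4w$. Fix $0<w_0<w_1=10^{-3}$ and let $w\in[w_0,w_1]$.

For large $k$ we have $|F'|\ge kw$ wherever $d\ge w/2$. In this region the cone $|\delta x_{n-1}|\le|\delta x_n|$ is invariant and expanded, and the opposite cone has the same property in backward time. So the saddle is uniformly hyperbolic, and (H1) and (H2) apply there.

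**Theorem 4.**

*(i) For every $m$, $\gamma_m\to-\ln(1-4w)$ as $k\to\infty$. Moreover there is a $k_m$ such that, for every $k\ge k_m$, the equality $\gamma_m=\gamma$ holds for all but countably many $w$.*

*(ii) For a residual set of large $k$, all $w$ and all $m\ge2$,*

$$0<\gamma/m\le\gamma_m\le28\ln(40k)/m .$$

### B. Few visits imply bounded degree

Fix $x_{-1}$ and put $x_0=t\in[0,1)$. The lifted coordinates $x_n(t)$ are entire functions. All estimates will be uniform in $x_{-1}$, so they can be integrated to give areas. Fix $0<r<w_0/10$.

The next lemma uses the bounded-degree technique of complex dynamics [19].

**Lemma 2.** *For large $k$ the following holds. Let $t$ be real, and suppose that $d(x_j(t))<w/2$ for at most $m$ indices $0\le j<n$. Suppose also that $|x_j(s)-x_j(t)|>r/2$ for some $j\le n$ and some complex $s$ with $|s-t|\le\rho$. Then*

$$\max_{|s-t|\le\rho/20}|x_n(s)-x_n(t)|\ge\kappa:=\tfrac r4\,100^{-2^m}.$$

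*Proof.* Put $a_j=x_j(t)$. The function $\sin2\pi z-\sin2\pi a_j$ vanishes at $a_j$, and its next zero is at distance $2d(a_j)$. We can choose $r_j\in\{r/4,r/2\}$ so that its modulus is at least $cr^2$ on the circle $|z-a_j|=r_j$. Inside this circle it has at most two zeros, and only one if $d(a_j)\ge w/2$.

Let $\Omega_0$ be the disc $|s-t|<r_0$. Let $\Omega_{j+1}$ be the component containing $t$ of $\{s\in\Omega_j:|x_{j+1}(s)-a_{j+1}|<r_{j+1}\}$. On $\bar\Omega_j$,

$$x_{j+1}-a_{j+1}=-k(\sin2\pi x_j-\sin2\pi a_j)+e,\qquad|e|\le2r .$$

On $\partial\Omega_j$ the first term has modulus greater than $3r$. Hence $\bar\Omega_{j+1}\subset\Omega_j$, and $x_{j+1}$ maps $\Omega_{j+1}$ properly onto its disc. By Rouché's theorem the degree at most doubles at each step, and it does not increase when $d(a_j)\ge w/2$. So $x_n$ has degree at most $2^m$ on $\Omega_n$.

By the maximum principle $\Omega_n$ is simply connected. Let $\psi$ be a Riemann map from the unit disc onto $\Omega_n$ with $\psi(0)=t$. Then $(x_n\circ\psi-a_n)/r_n$ is a Blaschke product of degree at most $2^m$. By Jensen's formula, its modulus reaches $100^{-2^m}$ on the circle $|\zeta|=1/100$.

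The hypothesis gives $\operatorname{dist}(t,\partial\Omega_n)\le\rho$. Koebe's theorems then place the image of that circle within $\rho/20$ of $t$. ∎

For a dyadic interval $Q$ with center $t_Q$, let $\Delta_Q$ be the closed complex disc of radius $2|Q|$ around $t_Q$. Let $\mathcal P_n$ be the partition of $[0,1)$ into the maximal dyadic intervals $Q$ for which each of $x_0,\dots,x_n$ oscillates by at most $r$ on $\Delta_Q$. The discs are nested, so $\mathcal P_{n+1}$ refines $\mathcal P_n$.

Call $Q\in\mathcal P_n$

- *admissible* if $d(x_j(t_Q))<w/2$ for fewer than $m$ indices $j\le n$;
- *regular* if $|x_n(Q)|\ge r/9$, and on $Q$ we have $|x_{n-1}'|\le|x_n'|$ and $x_n'$ varies by a factor of at most two.

If $Q$ contains a point with fewer than $m$ visits up to time $n$, then $Q$ is admissible.

**Lemma 3.** *Given $m$, $r$ and $\beta>0$, the following holds for all large $k$, all $n$ and all admissible $Q\in\mathcal P_n$.*

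*(a) The fraction of $Q$ on which $x_{n+1}\bmod1$ lies in a given arc differs from the length of that arc by at most $\beta$.*

*(b) The irregular elements of $\mathcal P_{n+1}$ cover a fraction at most $\beta$ of $Q$.*

*Proof.* The parent of $Q$ violates the oscillation bound, so Lemma 2 applies at $t_Q$ with $\rho=5|Q|$. Thus $h(\zeta)=x_n(t_Q+|Q|\zeta)$ oscillates by at most $r$ on $|\zeta|<2$, and by at least $\kappa$ on $|\zeta|\le1/4$. Moreover,

$$G(\zeta):=\frac{x_{n+1}(t_Q+|Q|\zeta)-x_{n+1}(t_Q)}{k}=\sin2\pi h(0)-\sin2\pi h(\zeta)+O(1/k).$$

Suppose the lemma fails along a sequence with $k\to\infty$. By Montel's theorem, a subsequence of the functions $G$ converges to a nonconstant holomorphic function. Remove from $[-\frac12,\frac12]$ small neighborhoods of the finitely many critical points of the limit. On the remaining intervals $|G'|\ge b>0$, and $G''$ is bounded.

On these intervals, integration by parts shows that $\int e^{2\pi ilkG}d\zeta\to0$ for each integer $l\ne0$. Weyl's criterion gives (a).

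An element $Q'\in\mathcal P_{n+1}$ meeting these intervals has length $O(|Q|/k)$, by Cauchy's estimate. On the disc of its parent, $x_{n+1}$ is affine up to a relative error $o(1)$, and $x_n'/x_{n+1}'=O(1/k)$. Maximality of $Q'$ gives $|x_{n+1}(Q')|\ge r/9$. So $Q'$ is regular, which gives (b). Both conclusions hold along the subsequence, a contradiction. ∎

### C. The rate at fixed order

*The limit $k\to\infty$.* Put $\xi_n=1$ on those elements of $\mathcal P_n$ whose points all visit $I$ at time $n$. Put $\eta_n=1$ on those elements in which some point does. Both are zero elsewhere.

As long as $\xi_0+\dots+\xi_n<m$, the current element is admissible. Lemma 3(a) then gives, conditionally on this element,

$$\mathrm{Prob}(\xi_{n+1}=1)\ge p_-:=4(w-r)-2\beta,\qquad\mathrm{Prob}(\eta_{n+1}=1)\le p_+:=4(w+r)+2\beta .$$

Comparison with independent trials yields

$$c(1-p_+)^n\le S_m(n+1)\le\sum_{i<m}\binom nip_-^{\,i}(1-p_-)^{n-i}.$$

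Letting $k\to\infty$ and then $r,\beta\to0$ proves the limit in Theorem 4(i). In particular $0<\gamma<1$ for large $k$.

*Exact equality.* Fix $r=w_0/20$, $\beta=1/10$ and a large $k$. Display the leak width by writing $\gamma(w)$ and $S_1(n;w)$. Let $\delta>0$ be small and let $\gamma'<\gamma(w-2\delta)$.

We first claim that, for a regular $Q\in\mathcal P_\nu$,

$$\frac{\bigl|\{t\in Q:d(x_l)\ge w-\delta\ \text{ for }\ \nu\le l<\nu+\ell\}\bigr|}{|Q|}\le CS_1(\ell;w-2\delta)\le C'e^{-\gamma'\ell}.\tag{5}$$

Indeed, at time $\nu$ these points lie on a curve tangent to the expanded cone. Choose a maximal $(\ell,\delta)$-separated subset of them. The Bowen balls of radius $\delta$ around its points $y$ cover the set, and each meets the curve in length at most $C\|Df^\ell(y)\|^{-1}$.

The balls of radius $\delta/2$ are disjoint and survive the leak of width $w-2\delta$. By (H1), their areas are at least $c\|Df^\ell(y)\|^{-1}$. Regularity converts length on the curve into a fraction of $Q$, and (5) follows.

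Now take a point with fewer than $m$ visits up to time $n$. List $0$, $n$ and its visit times as $0=n_0<\dots<n_j=n$. Let $\nu_i$ be the first time in $(n_i,n_{i+1}]$ at which its partition element is regular, or $n_{i+1}$ if there is no such time.

There are at most $(n+1)^{2m}$ possible lists of these data. Fix one, and let $X_l$ be the union of the elements of $\mathcal P_l$ that contain a point with these data. The sets $X_l$ decrease, and their elements are admissible. Lemma 3(b) gives

$$|X_{\nu_i-1}|\le\beta^{\,\nu_i-1-n_i}|X_{n_i}| .$$

Suppose $\nu_i<n_{i+1}$. On an element of $X_{n_{i+1}}$ we have $d(x_l)\ge w-r$ for $\nu_i\le l<n_{i+1}$. By cone expansion, $x_l$ oscillates there by at most $2^{l-n_{i+1}}r$. Hence $d(x_l)\ge w-\delta$ except at the last $O(\ln(1/\delta))$ of these times. Equation (5) gives

$$|X_{n_{i+1}}|\le Ce^{-\gamma'(n_{i+1}-\nu_i)}|X_{\nu_i}| .$$

Since $\beta<e^{-\gamma'}$, multiplying these estimates gives $|X_n|\le Ce^{-\gamma'n}$. Therefore

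$$\gamma(w-2\delta)\le\gamma_m(w)\le\gamma(w)$$

for every small $\delta$. The monotone function $\gamma(w)$ has at most countably many discontinuities, and at every other $w$ we obtain $\gamma_m=\gamma$. This proves Theorem 4(i). ∎

### D. Failure at large order

We need elliptic orbits that enter the strips of fixed width only once per period. The construction follows Refs. [9,10], with a direct version of Newhouse's gap argument [18].

*A tangency exists for every large $k$.* On half-orbits with $d(x_n)\ge w_1$ for $n\ge1$, the stable slope $\sigma(x_0,x_1)=\partial x_1/\partial x_0$ is determined by

$$\sigma(x_0,x_1)=\frac1{F'(x_1)-\sigma(x_1,x_2)},\qquad\sigma=O(1/k).$$

Each step of this recursion contracts differences by $O(k^{-2})$, while $F''$ and $Df$ are $O(k)$. So $\sigma$ has Lipschitz constant $O(1/k)$. Extend it to the torus with the same bounds. By reversibility, the condition for a tangency at time zero is

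$$F'(x_0)=\sigma(x_0,x_1)+\sigma(x_0,x_{-1}),\qquad x_{-1}=F(x_0)-x_1 .\tag{6}$$

On $|x_0-\frac14|\le1/k$ we have $F''\asymp k$ and $|F'|\le42$. For each $x_1=t$, Eq. (6) therefore has a unique solution $x_0(t)$ in this interval, with Lipschitz constant $O(k^{-2})$. The difference quotients of $x_{-1}(t)$ are $-1+o(1)$. We seek a $t$ with $d(x_n(t))\ge2w_1$ for all $n\ne0$.

Suppose this inequality holds on an interval $J$ for $1\le n<p$. Then $x_1,\dots,x_p$ are monotone on $J$, and each step expands by at least $kw_1-1$. On a subinterval whose image under $x_p$ has length at most one, the earlier images have total length $O(1/k)$. The usual distortion estimate then shows that the difference quotients of $x_p$ agree there within a factor $1.1$. The same holds in backward time.

We construct nested closed intervals $J$ and indices $p,q$ with two properties:

- $d(x_n)\ge2w_1$ on $J$ for $-q<n<p$, $n\ne0$;
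- $|x_p(J)|>1/25$ and $|x_{-q}(J)|>1/25$.

Start with $|J|=1/10$ and $p=q=1$. If $|x_p(J)|\le1/2$, delete from $J$ the points with $d(x_p)<2w_1$. They form at most two intervals, each of relative length at most $110w_1$. Apply the same rule to $x_{-q}$. More than half of $J$ remains, in at most five intervals. Choose $J'$ in the remainder with $|J'|=|J|/10$.

If the deletion rule was applied to $x_p$, then $|x_p(J')|\ge1/275$, and we replace $p$ by $p+1$. Otherwise $|x_p(J')|>1/25$. Indeed, if this failed, we could enlarge $J'$ inside $J$ until its image has length $1/2$, and the distortion bound would give $|J'|\le0.088|J|$. The index $q$ is treated in the same way.

As the intervals shrink, $p,q\to\infty$. Their common point gives the required orbit.

*Closing the tangency.* Fix a large $k_*$ and write this orbit as $a_n\in[0,1)$, with $F(a_n)=a_{n-1}+a_{n+1}+b_n$ and $b_n\in\mathbb Z$. Take the indices $-N,\dots,N$ cyclically. For $x_0=u$ with $|u-a_0|\le w_1/2$, and for $|k-k_*|\le1$, solve

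$$F(x_n)=x_{n-1}+x_{n+1}+b_n,\qquad n\ne0 .$$

The sequence $(a_n)$ satisfies these equations up to a bounded error. Inverting $F$ near each $a_n$ gives a contraction with constant $O(1/k)$, as in the anti-integrable limit [20]. So there is a unique solution with $x_n=a_n+O(1/k)$.

The linearized system is a tridiagonal matrix $H$ whose inverse has sup norm $O(1/k)$. Consequently $\partial_ux_n$, $\partial_u^2x_n$ and $\partial_kx_n$ are $O(1/k)$, uniformly in $N$. Periodic orbits are the zeros of

$$\Phi_N(u,k)=F(u)-x_1-x_{-1}-b_0,\qquad\partial_u^2\Phi_N\ge k,\quad\partial_k\Phi_N\le-\tfrac12 .$$

At $(a_0,k_*)$, the effect of the junction at $\pm N$ vanishes as $N\to\infty$. Hence $\Phi_N\to0$ there, and $\partial_u\Phi_N\to0$ by (6). It follows that $\min_u\Phi_N$ vanishes at some parameter $k^{(N)}\to k_*$.

Just above $k^{(N)}$, the function $\Phi_N$ has two zeros, at which $\partial_u\Phi_N$ is arbitrarily small and has opposite signs. Hill's formula [21] and a Schur complement give

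$$\operatorname{tr}Df^{2N+1}-2=\det H\cdot\partial_u\Phi_N .$$

So one of the two orbits is elliptic. All its points but one satisfy $d>5w_1/4$, and its least period is $2N+1$.

For each $n$, the large parameters having such an elliptic orbit of period greater than $n$ therefore form an open and dense set. On the intersection of these sets, Lemma 1 applies with $j=1$ and $L=40k$. Together with (4), this proves Theorem 4(ii). ∎

## V. CONCLUSIONS

Recurrence and escape have the same rate at every order, but this rate can depend on the order. For generic maps with a hyperbolic saddle it is either constant or comparable to the lower bound in (4).

The standard map shows why simulations at small $m$ can miss the second case. Although tangencies are present for every large $k$, they do not change the rate at a fixed order. For residual $k$ they create elliptic orbits that lower the rate once $m>28\ln(40k)/\gamma$. The limits $k\to\infty$ and $m\to\infty$ do not commute.

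There is also a consequence for partial leaks. If each visit multiplies the intensity by $R\in(0,1)$, the total intensity satisfies $\int R^{N_n}d\mu\ge R^mS_m(n)$ for every $m$. Its rate, defined as in (3), is therefore at most $\inf_m\gamma_m$. In Theorems 2(b) and 4(ii) this rate is zero for every $R>0$, while $\gamma>0$ at $R=0$. An arbitrarily weak reflection then destroys the exponential decay.

Two questions remain open. We have not treated dissipative maps. Also, the failure of (2) is proved for residual sets, which may have zero measure. De Simoi [10] showed that almost every large parameter has only finitely many elliptic islands of cyclicity one. This leaves open whether (2) holds at all orders for almost every $k$.
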